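\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Extremal vectors and Richardson varieties]
{A Norm Inequality for Extremal Vectors and Categorifications of Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vashaw and Yakimov proved that the ideals $I_w(u)$ of a quantum Schubert cell algebra are spanned by subsets of the upper global basis. They deduced that, in symmetric type, the quantized coordinate rings of closures of open Richardson varieties in Schubert cells are categorified by Serre quotients of categories of KLR modules. We give a short proof of their theorem in its original generality. The results on Demazure crystals and extremal weight modules behind the first proof are replaced by one inequality: acting on an extremal weight vector does not increase norms. The inequality is read off from a diagonal entry of the braiding of $V(\la)\otimes V(\la)$. We also prove directly that the ideals $I_w(u)$ are completely prime.
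\end{abstract}

\maketitle

\section{Introduction}

\subsection{Richardson varieties and Serre quotients}
Let $\g$ be a symmetrizable Kac--Moody algebra and let $u\leq w$ be elements of its Weyl group. The quantum Schubert cell algebra $U_q^-[w]$ has a homogeneous ideal $I_w(u)$, introduced by Yakimov \cite{Y1}. The factor by this ideal quantizes the closure of the open Richardson variety $R_{u,w}$ in the Schubert cell of $w$. For symmetric $\g$, Kang, Kashiwara, Kim and Oh \cite{KKKO} categorified the dual integral form $U^-_\cA[w]^\vee$ of $U_q^-[w]$ by a monoidal category $\cC_w$ of modules over Khovanov--Lauda--Rouquier (KLR) algebras. Vashaw and Yakimov \cite[Theorem 9.4]{VY} showed that the ideal can be categorified as well:
\begin{enumerate}
\item for symmetrizable $\g$, the ideal $I_w(u)^\vee_\cA:=I_w(u)\cap U^-_\cA[w]^\vee$ is spanned by a subset of the upper global basis and is Serre completely prime;
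\item for symmetric $\g$, it comes from a Serre completely prime ideal $\cI_w(u)$ of $\cC_w$, and
\[
K_0(\cC_w/\cI_w(u))\cong U^-_\cA[w]^\vee/I_w(u)^\vee_\cA .
\]
\end{enumerate}
A different categorification of open Richardson varieties, by subcategories of $\cC_w$, is due to Kashiwara, Kim, Oh and Park \cite{KKOP}; see also \cite{Bi}. The purpose of this paper is to give a simpler proof of (1) and (2). The precise statement is Theorem \ref{tmain}.

\subsection{Canonical bases and extremal vectors}
The difficult point is the first assertion in (1). In \cite{VY} it is derived from two theorems of Kashiwara. One says that Demazure modules and opposite Demazure modules are spanned by canonical basis vectors \cite{K2}. The other describes how the canonical basis of $U_q^+(\g)$ acts on an extremal vector $v_{w\la}\in V(\la)$. For it, \cite{VY} relies on the crystal theory of the modified quantized enveloping algebra \cite{K3} and on a proof communicated by Kashiwara.

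We use neither theorem. Order $\Qset(q)$ by letting $q\to+\infty$, so that the standard forms on $U_q^\pm(\g)$ and $V(\la)$ become positive definite. In Section \ref{s3} we prove that
\begin{equation}\label{intro-ineq}
\|xv_{w\la}\|^2\leq\|x\|^2\,\|v_{w\la}\|^2
\quad\text{for homogeneous } x\in U_q^\pm(\g).
\end{equation}
The reason is that the normalized braiding of $V(\la)\otimes V(\la)$ is self-adjoint with eigenvalues between $-1$ and $1$, while its relevant diagonal entries are sums of squares of matrix coefficients of $v_{w\la}$. By \eqref{intro-ineq}, a canonical basis element sends $v_{w\la}$ to an integral, bar-invariant vector of norm at most $1+O(q^{-1})$. Such a vector is zero or, up to sign, a canonical basis vector. This gives what is needed from both of Kashiwara's theorems at once. The argument involves no crystal operators, no modified quantum group and no induction on $w$.

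Recognizing canonical basis vectors by their norm is an idea of Kashiwara \cite{K1} and Lusztig \cite[\S\S 14.2, 19.3]{L}; Nakajima \cite{N} extended it to extremal weight modules in affine type. The closest use of the braiding that we know is by Matassa and Yuncken \cite[\S 5]{MY}. They showed in finite type that the crystal limit of the normalized braiding is supported on the Cartan component. We have not seen \eqref{intro-ineq}, or this use of it, in the literature.

\subsection{Complete primeness and the categorical statements}
The proof in \cite{VY} also quotes the complete primeness of $I_w(u)$ from \cite{Y1,Y2}. We prove it in \S\ref{s43}, directly for symmetrizable $\g$. The idea there, separating eigenspaces of conjugation by an extremal matrix coefficient, comes from the work of Joseph \cite{J} and Gorelik \cite{Go} on which \cite{Y1,Y2} are based; our version avoids localization. A reader who accepts complete primeness can skip \S\ref{s43}. The passage to categories in Section \ref{s5} takes a few lines and does not need the ideal theory of abelian 2-categories developed in \cite{VY}.

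Apart from standard facts on quantum groups and Serre quotients, we quote only the two results that identify the objects in the theorem: the realization \eqref{onto} of $U_q^-[w]$ by matrix coefficients, and the categorification of this algebra by $\cC_w$ (Theorem \ref{tKLR}). Neither involves $u$.

\section{Quantum groups, canonical bases and the braiding}\label{s2}
This section fixes notation and lists the standard facts that we use. The conventions are those of Lusztig's book \cite{L} with $v=q$, and they agree with those of \cite{VY}.

\subsection{Quantum groups and bilinear forms}
Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\al_i$, Weyl group $W$, root lattice $Q$ and set of dominant integral weights $P_+$. Put $\Zset_+:=\{0,1,\ldots\}$ and $Q_+:=\sum_i\Zset_+\al_i$. The invariant form is normalized so that the numbers $d_i:=(\al_i,\al_i)/2$ are positive integers. Fix $\rho\in P_+$ with $(\rho,\al_i)=d_i$ for all $i$.

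Let $U=U_q(\g)$ be the quantum group over $\Qset(q)$, with Chevalley generators $e_i,f_i$ and subalgebras $U^+,U^0,U^-$. For $\nu\in Q$, the element $t_\nu\in U^0$ acts on vectors of weight $\mu$ by $q^{(\nu,\mu)}$. The coproduct satisfies
\[
\Delta(e_i)=e_i\otimes1+t_{\al_i}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes t_{-\al_i}+1\otimes f_i .
\]
Let $\vp$ be the anti-automorphism of $U$ that interchanges $e_i$ and $f_i$ and fixes $U^0$. The algebra $U^-$ is a domain \cite{J}.

Let $r\colon U^-\to U^-\otimes U^-$ be the twisted coproduct of \cite[\S1.2]{L}. For homogeneous $x\in U^-$ write $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with $x_{(j)}\in U^-_{-\nu_j}$. Then
\begin{equation}\label{coprod}
\Delta(x)=\sum x_{(2)}\otimes x_{(1)}t_{-\nu_2},\qquad
\Delta(\vp(x))=\sum\vp(x_{(2)})t_{\nu_1}\otimes\vp(x_{(1)}),
\end{equation}
cf.\ \cite[3.1.5]{L}. Lusztig's form on $U^-$ is the nondegenerate symmetric form with $\langle1,1\rangle=1$, $\langle f_i,f_j\rangle=\delta_{ij}(1-q^{-2d_i})^{-1}$ and
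\begin{equation}\label{adj}
\langle yy',x\rangle=\sum\langle y,x_{(1)}\rangle\langle y',x_{(2)}\rangle .
\end{equation}
Multiplying it by $\prod_i(1-q^{-2d_i})^{n_i}$ in degree $-\sum n_i\al_i$ gives the form $(-,-)_K$ of \cite{VY}, which also satisfies \eqref{adj}.

For $\la\in P_+$, let $V(\la)$ be the simple module with highest weight vector $v_\la$. For a weight $\mu$ of $V(\la)$, define the integer
\[
n(\mu):=\big((\la,\la)-(\mu,\mu)\big)/2 .
\]
The symmetric form on $V(\la)$ from \cite[19.1.2]{L} makes distinct weight spaces orthogonal, has $\langle v_\la,v_\la\rangle=1$, and satisfies
\begin{equation}\label{contra}
q^{n(\mu')}\langle Xz,z'\rangle=q^{n(\mu)}\langle z,\vp(X)z'\rangle
\quad\text{for } X\in U,\ z\in V(\la)_\mu,\ z'\in V(\la)_{\mu'} .
\end{equation}
In other words, it is the Shapovalov form divided by $q^{n(\mu)}$ in weight $\mu$. We give $V(\la)\otimes V(\la)$ the product form. In all three spaces we abbreviate $\langle z,z\rangle$ to $\|z\|^2$; no square roots will be taken.

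\subsection{Canonical bases and extremal vectors}\label{s22}
Let $\cA:=\Zset[q^{\pm1}]$ and let $U^\pm_\cA$ be the divided power integral forms. The map $\vp$ interchanges them and commutes with the bar involution. The bar involution of $V(\la)$ is given by $\overline{Xv_\la}=\overline Xv_\la$. We need only the following properties of the canonical bases $\BB\subset U^-$ and $\BB(\la)\subset V(\la)$; see \cite[14.2.3, \S14.4, \S19.3]{L}.
\begin{enumerate}
\item[(B1)] $\BB$ and $\BB(\la)$ consist of homogeneous bar-invariant elements. They are $\cA$-bases of $U^-_\cA$ and $U^-_\cA v_\la$, and the latter lattice is stable under $U^+_\cA$.
\item[(B2)] Both bases are almost orthonormal: $\langle b,b'\rangle=\delta_{b,b'}+O(q^{-1})$.
\end{enumerate}
The upper global basis $\Bup=\{b^\vee\mid b\in\BB\}$ is the basis of $U^-$ dual to $\BB$ under $(-,-)_K$. Its $\cA$-span is the dual integral form $(U^-_\cA)^\vee$, which is a subring of $U^-$.

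Call a rational function in $q$ positive if it is positive for all large real $q$. This makes $\Qset(q)$ an ordered field. By (B2), the forms $\langle-,-\rangle$ on $U^-$, $V(\la)$ and $V(\la)\otimes V(\la)$ are positive definite.

For $w\in W$, the space $V(\la)_{w\la}$ is one-dimensional. The extremal vector $v_{w\la}$ is the element of $\BB(\la)$ in it. Note that $n(w\la)=0$. The Demazure modules are $V_w^\pm(\la):=U^\pm v_{w\la}$. In Section \ref{s4} we use two elementary facts about extremal vectors; cf.\ \cite[\S4.4]{J} and \cite[\S28.1]{L}.
\begin{enumerate}
\item[(E1)] The embedding $V(\la+\mu)\to V(\la)\otimes V(\mu)$ with $v_{\la+\mu}\mapsto v_\la\otimes v_\mu$ sends $v_{w(\la+\mu)}$ to $v_{w\la}\otimes v_{w\mu}$.
\item[(E2)] If $u\leq w$, then $v_{w\la}\in V_u^-(\la)$.
\end{enumerate}

\subsection{The braiding}
Fix $\la\in P_+$. For each $\nu\in Q_+$ choose bases $\{x_k\}$ and $\{x^k\}$ of $U^-_{-\nu}$ that are dual under $\langle-,-\rangle$. For $z_1,z_2\in V(\la)$ of weights $\mu_1,\mu_2$, set
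\begin{equation}\label{sigma}
\sigma(z_1\otimes z_2):=\sum_{\nu\in Q_+}q^{(\mu_1-\nu,\,\mu_2+\nu)+(\nu,\nu)/2-(\la,\la)}\sum_k\vp(x_k)z_2\otimes x^kz_1 .
\end{equation}
The sum is finite, does not depend on the chosen bases, and has integer exponents. The operator $\sigma$ is the braiding, normalized to fix $v_\la\otimes v_\la$.

\begin{theorem}[Drinfeld \cite{D}, Lusztig \cite{L}]\label{tbraid}
The module $V(\la)\otimes V(\la)$ is a direct sum of modules $V(\kappa)$ with $\kappa\in P_+$ and $2\la-\kappa\in Q_+$. The operator $\sigma$ commutes with $U$, and $\sigma^2$ acts on each summand $V(\kappa)$ by
\[
q^{(\kappa,\kappa+2\rho)-(2\la,2\la+2\rho)}=q^{-(2\la-\kappa,\,2\la+\kappa+2\rho)} .
\]
\end{theorem}

Complete reducibility is \cite[6.2.2]{L}. Up to a scalar, $\sigma$ is the inverse of the commutativity isomorphism of \cite[32.1.5]{L}; the expression \eqref{sigma} comes from \cite[4.1.3 and 1.2.10]{L}. The eigenvalues of $\sigma^2$ are given by the coproduct formula for the quantum Casimir operator; see \cite[\S\S3, 5]{D} and \cite[\S6.1]{L}.

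\begin{example}
The normalization can be checked on the two-dimensional module of $U_q(\mathfrak{sl}_2)$, with basis $v_+$ and $v_-=fv_+$. Here $\sigma$ fixes $v_\pm\otimes v_\pm$, and
\[
\sigma(v_-\otimes v_+)=q^{-1}v_+\otimes v_-,\qquad
\sigma(v_+\otimes v_-)=q^{-1}v_-\otimes v_++(1-q^{-2})v_+\otimes v_- .
\]
This is a symmetric matrix with eigenvalues $1$ and $-q^{-2}$.
\end{example}

\section{A norm inequality for extremal vectors}\label{s3}
In this section we prove \eqref{intro-ineq} and deduce how the canonical basis acts on extremal vectors. Fix $\la\in P_+$ and $w\in W$, put $v:=v_{w\la}$, and define
\[
\pi^\pm\colon U^-\to V(\la),\qquad \pi^+(x):=\vp(x)v,\quad \pi^-(x):=xv .
\]
The image of $\pi^\pm$ is $V_w^\pm(\la)$.

\subsection{The inequality}

\begin{proposition}\label{pineq}
For all homogeneous $x\in U^-$ we have $\|\pi^\pm(x)\|^2\leq\|x\|^2\|v\|^2$.
\end{proposition}

\begin{proof}
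Let $z_1,\ldots,z_4\in V(\la)$ have weights $\mu_1,\ldots,\mu_4$. The entry $\langle\sigma(z_1\otimes z_2),z_3\otimes z_4\rangle$ vanishes unless $\mu_3-\mu_2=\mu_1-\mu_4=\nu$ for some $\nu\in Q_+$, and then only this $\nu$ contributes to \eqref{sigma}. By \eqref{contra},
\[
\langle x^kz_1,z_4\rangle=q^{-(\nu,\mu_4)-(\nu,\nu)/2}\langle z_1,\vp(x^k)z_4\rangle .
\]
Therefore
\begin{equation}\label{entry}
\langle\sigma(z_1\otimes z_2),z_3\otimes z_4\rangle
=q^{(\mu_2,\mu_4)-(\la,\la)}\sum_k\langle\vp(x_k)z_2,z_3\rangle\,\langle\vp(x^k)z_4,z_1\rangle .
\end{equation}
The right side is unchanged when $(z_1,z_2)$ and $(z_3,z_4)$ are interchanged, so $\sigma$ is self-adjoint.

By Theorem \ref{tbraid}, $\sigma^2$ is diagonalizable. Its eigenvalues are at most $1$, because $2\la-\kappa\in Q_+$ and $2\la+\kappa+2\rho$ is dominant. Its eigenspaces are orthogonal, so $\|\sigma s\|^2=\langle\sigma^2s,s\rangle\leq\|s\|^2$ for all $s\in V(\la)\otimes V(\la)$. Expanding $\|\sigma s-s\|^2\geq0$ gives
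\begin{equation}\label{bound}
\langle\sigma s,s\rangle\leq\|s\|^2 .
\end{equation}

Now let $x\in U^-_{-\nu}$ and $z:=\pi^\pm(x)$; we may assume $z\neq0$. Extend $x$ to an orthogonal basis $\{x_k\}$ of $U^-_{-\nu}$, so that $x^k=x_k/\|x_k\|^2$. Take $s:=z\otimes v$ in the plus case and $s:=v\otimes z$ in the minus case. We claim that
\begin{equation}\label{squares}
\langle\sigma s,s\rangle=\sum_k\frac{\langle\pi^\pm(x_k),z\rangle^2}{\|x_k\|^2}.
\end{equation}
In the plus case this is \eqref{entry}, since $(w\la,w\la)=(\la,\la)$. In the minus case, let $\mu$ be the weight of $z$. The power of $q$ in \eqref{entry} is then $q^{-2n(\mu)}$. It cancels because $\langle\vp(x_k)z,v\rangle=q^{n(\mu)}\langle z,x_kv\rangle$ by \eqref{contra}.

Keeping only the term $x_k=x$ in \eqref{squares} and using \eqref{bound}, we obtain
\[
\big(\|z\|^2\big)^2/\|x\|^2\leq\|s\|^2=\|z\|^2\|v\|^2 .
\]
It remains to cancel $\|z\|^2$.
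\end{proof}

\subsection{The action of the canonical basis}
The next statement is the form of Kashiwara's results \cite{K2,K3} that we need. Those results also determine the signs, which play no role here.

\begin{theorem}\label{tbasis}
Let $\pi$ be $\pi^+$ or $\pi^-$. Then $\pi(b)\in\pm\BB(\la)\cup\{0\}$ for all $b\in\BB$. For each $g\in\BB(\la)$, there is at most one $b\in\BB$ with $\pi(b)=\pm g$.
\end{theorem}

\begin{proof}
Suppose that $\pi(b)\neq0$ and write $\pi(b)=\sum_{g\in\BB(\la)}m_g\,g$. By (B1), the $m_g$ are bar-invariant elements of $\cA$. Hence their largest degree $d$ is nonnegative. Let $a_g\in\Zset$ be the coefficient of $q^d$ in $m_g$. By (B2) and Proposition \ref{pineq},
\[
\Big(\sum_ga_g^2\Big)q^{2d}+O(q^{2d-1})=\|\pi(b)\|^2\leq1+O(q^{-1}).
\]
Thus $d=0$, so $m_g=a_g$, and $\sum a_g^2=1$. This proves the first claim.

Suppose that $\pi(b)=\epsilon\,\pi(b')\neq0$ with $b\neq b'$ and $\epsilon=\pm1$. Then $x:=b+\epsilon b'$ is homogeneous, and Proposition \ref{pineq} gives $4+O(q^{-1})\leq2+O(q^{-1})$. This is impossible.
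\end{proof}

\section{The ideals $I_w(u)$ of quantum Schubert cell algebras}\label{s4}
In this section we recall the definition of $I_w(u)$ and prove that it is a completely prime ideal spanned by a subset of $\Bup$. Fix $u\leq w$ in $W$.

\subsection{Matrix coefficients of extremal vectors}
Let $V(\la)^\circ$ be the restricted dual of $V(\la)$. The duals of the embeddings in (E1) make $S:=\bigoplus_{\la\in P_+}V(\la)^\circ$ an associative algebra. For $\xi\in V(\la)^\circ$, $\eta\in V(\mu)^\circ$ and $X\in U$, we have
\begin{equation}\label{product}
(\xi\eta)(Xv_{w(\la+\mu)})=(\xi\otimes\eta)\big(\Delta(X)(v_{w\la}\otimes v_{w\mu})\big),
\end{equation}
and likewise with $u$ in place of $w$. Call $\xi$ \emph{homogeneous} if it belongs to $(V(\la)_{w\la+\delta})^*$ for some $\la\in P_+$ and $\delta\in Q$, and then write $|\xi|:=\delta$. Thus $|\xi\eta|=|\xi|+|\eta|$. Let $c_\la\in(V(\la)_{w\la})^*$ be the functional with $c_\la(v_{w\la})=1$. Then $|c_\la|=0$ and $c_\la c_\mu=c_{\la+\mu}$.

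Define linear maps $\Phi,\Psi\colon S\to U^-$ by
\[
(\Phi(\xi),x)_K=\xi(\vp(x)v_{w\la}),\qquad
(\Psi(\xi),x)_K=\xi(xv_{u\la})
\]
for $\xi\in V(\la)^\circ$ and $x\in U^-$. For homogeneous $\xi\in V(\la)^\circ$ and $\eta\in V(\mu)^\circ$, substituting \eqref{coprod} in \eqref{product} and using \eqref{adj} gives
\begin{equation}\label{mult}
\Phi(\xi\eta)=q^{(|\eta|,w\la)}\Phi(\eta)\Phi(\xi),\qquad
\Psi(\xi\eta)\in q^{\Zset}\,\Psi(\eta)\Psi(\xi).
\end{equation}
Since $\Phi(c_\mu)=1$, it follows that
\begin{equation}\label{cmult}
\Phi(\xi c_\mu)=\Phi(\xi),\qquad
\Phi(c_\mu\xi)=q^{(|\xi|,w\mu)}\Phi(\xi).
\end{equation}

The quantum Schubert cell algebra $U_q^-[w]\subseteq U^-$ is generated by Lusztig's root vectors for a reduced expression of $w$. Its realization by matrix coefficients states that
\begin{equation}\label{onto}
U_q^-[w]=\Phi(S);
\end{equation}
see \cite{Y1,Y2}, and \cite[\S2.4]{LY} for the Kac--Moody setting. Set
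\[
J:=\bigoplus_{\la\in P_+}V_u^-(\la)^\perp\subseteq S,\qquad
I_w(u):=\bigcup_{\la\in P_+}\Phi\big(V_u^-(\la)^\perp\big).
\]
This is the set $I_w(u)$ of \cite[\S8.2]{VY}. There, $\Phi(\xi)$ is written by contracting a matrix coefficient with the quasi-$R$-matrix and applying the anti-automorphism of $U^-$ that fixes the $f_i$. The two descriptions agree, since that quasi-$R$-matrix is the canonical tensor of $(-,-)_K$ and the anti-automorphism preserves the form.

The space $J$ is spanned by the homogeneous elements killed by $\Psi$. As $U^-$ is a domain, \eqref{mult} shows that, for homogeneous $\xi$ and $\eta$,
\begin{equation}\label{Jprime}
\xi\eta\in J\quad\Longleftrightarrow\quad\xi\in J\ \text{ or }\ \eta\in J .
\end{equation}
In particular, $J$ is an ideal of $S$. By \eqref{cmult}, the spaces $\Phi(V(\la)^\circ)$ form a directed family, and so do the spaces $\Phi(V_u^-(\la)^\perp)$. Hence $I_w(u)=\Phi(J)$, and this is a homogeneous ideal of $U_q^-[w]$ by \eqref{mult} and \eqref{onto}. Moreover, each element of degree $-\delta$ of $U_q^-[w]$ (resp.\ $I_w(u)$) is the image of a homogeneous element $\xi$ of $S$ (resp.\ $J$) with $|\xi|=\delta$.

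\subsection{Upper global bases of the ideals}

\begin{proposition}\label{pspan}
Both $I_w(u)$ and $U_q^-[w]$ are spanned over $\Qset(q)$ by subsets of $\Bup$.
\end{proposition}

\begin{proof}
Let $\{g^*\}$ be the basis of $V(\la)^\circ$ dual to $\BB(\la)$. By the minus case of Theorem \ref{tbasis}, applied to $u$, the space $V_u^-(\la)$ is spanned by a subset of $\BB(\la)$. Hence $V_u^-(\la)^\perp$ is spanned by a subset of $\{g^*\}$. By the plus case, applied to $w$,
\[
\Phi(g^*)=\sum_{b\in\BB}g^*\big(\vp(b)v_{w\la}\big)\,b^\vee\ \in\ \pm\Bup\cup\{0\}.
\]
Letting $\la$ vary proves both statements.
\end{proof}

The statement about $U_q^-[w]$ is a theorem of Kimura \cite{Ki}.

\subsection{Complete primeness}\label{s43}
Put $c:=c_\rho$. For homogeneous $\xi\in S$ and $n\in\Zset_+$, define
\[
D_n\xi:=c\,\xi-q^{(|\xi|,w\rho)+2n}\,\xi\,c .
\]
The operators $D_n$ preserve $|\xi|$, commute with one another, and map $J$ to $J$.

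\begin{lemma}\label{lPi}
For each $\delta\in Q$ there is $N\geq1$ such that $\Pi:=D_N\cdots D_1$ has the following properties on homogeneous elements $\xi$ with $|\xi|=\delta$:
\[
D_0\Pi\xi=0,\qquad\text{and}\qquad \Phi(\xi)=0\ \Rightarrow\ \Pi\xi=0 .
\]
\end{lemma}

\begin{proof}
Suppose that $x\in U^-_{-\gamma}$, $\gamma\neq0$ and $xv_{w\la}\neq0$. Then $\la-w^{-1}\gamma$ is a weight of $V(\la)$, so $w^{-1}\gamma\in Q_+$ and $(\gamma,w\rho)\geq1$. Define the $U^+$-stable subspaces
\[
F_n(\la):=\sum_{(\gamma,w\rho)\leq n}U^+U^-_{-\gamma}\,v_{w\la}.
\]
Thus $F_{-1}(\la)=0$ and $F_0(\la)=V_w^+(\la)$. We claim that, for $n\geq0$ and homogeneous $\xi\in V(\la)^\circ$,
\begin{equation}\label{step}
\xi\perp F_{n-1}(\la)\quad\Rightarrow\quad D_n\xi\perp F_n(\la+\rho).
\end{equation}
Take $y\in U^+_\beta$ and $x\in U^-_{-\gamma}$ with $(\gamma,w\rho)\leq n$. By \eqref{coprod} and the first observation, applied to $V(\rho)$,
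\begin{align*}
\Delta(x)(v_{w\rho}\otimes v_{w\la})&\in v_{w\rho}\otimes xv_{w\la}+V(\rho)\otimes F_{n-1}(\la),\\
\Delta(x)(v_{w\la}\otimes v_{w\rho})&\in q^{-(\gamma,w\rho)}xv_{w\la}\otimes v_{w\rho}+F_{n-1}(\la)\otimes V(\rho).
\end{align*}
Apply $\Delta(y)$, followed by $c\otimes\xi$ in the first line and by $\xi\otimes c$ in the second. The error terms are killed. Since $c$ is supported in weight $w\rho$, only the terms $t_\beta\otimes y$ and $y\otimes1$ of $\Delta(y)$, respectively, contribute. So the values of $c\xi$ and $\xi c$ on $yxv_{w(\la+\rho)}$ are
\[
q^{(\beta,w\rho)}\xi(yxv_{w\la})\qquad\text{and}\qquad q^{-(\gamma,w\rho)}\xi(yxv_{w\la}).
\]
Both vanish unless $(\gamma,w\rho)=n$ and $\beta-\gamma=|\xi|$. In that case the first is $q^{(|\xi|,w\rho)+2n}$ times the second. This proves \eqref{step}.

Lusztig's braid group action \cite[\S37.1]{L} gives $V(\la)_{w\la+\delta}=T_w(U^-_{w^{-1}\delta})v_{w\la}$. The space $T_w(U^-_{w^{-1}\delta})$ is finite dimensional, so it lies in a finite sum of spaces $U^+U^-_{-\gamma}U^0$. Hence there is $N\geq1$ such that $V(\la)_{w\la+\delta}\subseteq F_N(\la)$ for all $\la$. Starting \eqref{step} at $n=0$ shows that $D_N\cdots D_0\xi=0$. If $\Phi(\xi)=0$, then $\xi\perp F_0(\la)$, and starting at $n=1$ shows that $D_N\cdots D_1\xi=0$.
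\end{proof}

\begin{proposition}[Yakimov \cite{Y1,Y2}]\label{pprime}
The ideal $I_w(u)$ is proper, and the algebra $U_q^-[w]/I_w(u)$ is a domain.
\end{proposition}

\begin{proof}
Let $Z$ be the set of homogeneous $\eta\in S$ with $D_0\eta=0$. It is closed under products and contains all $c_\mu$. By \eqref{cmult}, $\Phi(\Pi\xi)$ is a nonzero scalar times $\Phi(\xi)$. So, by Lemma \ref{lPi}, every homogeneous element of $U_q^-[w]$ lies in $\Phi(Z)$. We claim that
\begin{equation}\label{lift}
\eta\in Z\ \text{ and }\ \Phi(\eta)\in I_w(u)\quad\Rightarrow\quad\eta\in J .
\end{equation}
Write $\Phi(\eta)=\Phi(\zeta)$ with $\zeta\in J$ homogeneous and $|\zeta|=|\eta|$, say $\eta\in V(\la)^\circ$ and $\zeta\in V(\mu)^\circ$. The homogeneous element $\eta c_\mu-\zeta c_\la$ is killed by $\Phi$, and hence by $\Pi$. Thus $\Pi(\eta c_\mu)\in J$. Since $\eta c_\mu\in Z$, the element $\Pi(\eta c_\mu)$ is a nonzero scalar times $\eta c_\mu c^N=\eta c_{\mu+N\rho}$. By (E2), $J$ contains none of the functionals $c_\kappa$, $\kappa\in P_+$. Now \eqref{Jprime} gives \eqref{lift}.

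Taking $\eta=c$ in \eqref{lift} shows that $1\notin I_w(u)$. Suppose that $\eta,\eta'\in Z$ and $\Phi(\eta)\Phi(\eta')\in I_w(u)$. By \eqref{mult} and \eqref{lift}, $\eta'\eta\in J$. Hence $\eta$ or $\eta'$ lies in $J$, and its image lies in $I_w(u)$. So the factor algebra has no homogeneous zero divisors. It is graded by the orderable group $Q$, and is therefore a domain.
\end{proof}

\section{Serre quotients of the categories $\cC_w$}\label{s5}
In this section we state the theorem of Vashaw and Yakimov and deduce it from Propositions \ref{pspan} and \ref{pprime}.

\subsection{Dual integral forms and their categorification}
Set
\[
U^-_\cA[w]^\vee:=U_q^-[w]\cap(U^-_\cA)^\vee,\qquad
I_w(u)^\vee_\cA:=I_w(u)\cap(U^-_\cA)^\vee,
\]
and $\Bup[w]:=\Bup\cap U_q^-[w]$. By Proposition \ref{pspan}, $q^\Zset\Bup[w]$ is a $\Zset$-basis of the ring $U^-_\cA[w]^\vee$.

Let $\cC_w$ be the category of finite dimensional graded KLR modules defined in \cite[\S11.2]{KKKO}. We quote the following in the normalization of \cite[\S9.1]{VY}.

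\begin{theorem}[\cite{KL,R,VV,KKKO}]\label{tKLR}
Let $\g$ be symmetric and let the base field $\Bbbk$ have characteristic $0$. Then $\cC_w$ is a $\Bbbk$-linear abelian monoidal category with biexact product, and its objects have finite length. There is a ring isomorphism $K_0(\cC_w)\cong U^-_\cA[w]^\vee$ under which the grading shift acts by $q$. It identifies the classes of the self-dual simple objects with $\Bup[w]$, and the classes of all simple objects with $q^\Zset\Bup[w]$.
\end{theorem}

\subsection{Serre completely prime ideals}
Let $R$ be a ring with a distinguished $\Zset$-basis, and let $R_+$ be the $\Zset_+$-span of that basis. A proper ideal $I$ of $R$ is \emph{Serre completely prime} if it is spanned by a subset of the basis and, for $a,a'\in R_+$, the condition $aa'\in I$ forces $a\in I$ or $a'\in I$. As in \cite{VY}, the distinguished basis of $U^-_\cA[w]^\vee$ is $q^\Zset\Bup[w]$. For symmetric $\g$ it makes this ring a $\Zset_+$-ring, by Theorem \ref{tKLR}, but the definition makes sense for all symmetrizable $\g$.

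A proper Serre subcategory $\cI$ of $\cC_w$ is a \emph{Serre completely prime ideal} if, for all objects $M$ and $M'$, the product $M\otimes M'$ lies in $\cI$ exactly when $M$ or $M'$ does. In the setting of Theorem \ref{tKLR}, let $\cI_w(u)$ be the full subcategory of objects all of whose composition factors are shifts of self-dual simple objects $L$ with $[L]\in I_w(u)^\vee_\cA$.

\begin{theorem}[{Vashaw--Yakimov \cite[Theorem 9.4]{VY}}]\label{tmain}
Let $u\leq w$ in $W$.

\textup{(1)} For every symmetrizable $\g$, the set $\Bup[w]\cap I_w(u)^\vee_\cA$ is an $\cA$-basis of $I_w(u)^\vee_\cA$. This ideal of $U^-_\cA[w]^\vee$ is completely prime and Serre completely prime.

\textup{(2)} For symmetric $\g$ and $\operatorname{char}\Bbbk=0$, the subcategory $\cI_w(u)$ is a Serre completely prime ideal of $\cC_w$. The Serre quotient $\cC_w/\cI_w(u)$ is monoidal with biexact product, a product of nonzero objects in it is nonzero, and there is a ring isomorphism
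\[
K_0(\cC_w/\cI_w(u))\cong U^-_\cA[w]^\vee/I_w(u)^\vee_\cA .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{tmain}}
Write $I:=I_w(u)^\vee_\cA$ and $\cI:=\cI_w(u)$.

(1) By Proposition \ref{pspan}, $I_w(u)$ is the $\Qset(q)$-span of a subset of $\Bup[w]$. Since $(U^-_\cA)^\vee$ is the $\cA$-span of $\Bup$, this subset is an $\cA$-basis of $I$. So $I$ is spanned over $\Zset$ by a subset of $q^\Zset\Bup[w]$. The ring $U^-_\cA[w]^\vee/I$ is a unital subring of $U_q^-[w]/I_w(u)$, which is a nonzero domain by Proposition \ref{pprime}. Hence $I$ is completely prime, and therefore Serre completely prime.

(2) The subcategory $\cI$ is Serre because it is defined by a condition on composition factors. By (1) and Theorem \ref{tKLR}, $I$ is spanned by the classes of the simple objects of $\cI$. The class of an object records its composition multiplicities, so
\[
M\in\cI\quad\Longleftrightarrow\quad[M]\in I .
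\]
Since $[M\otimes M']=[M][M']$ and $I$ is a proper completely prime ideal, $\cI$ is a Serre completely prime ideal.

The functors $M\otimes-$ and $-\otimes M$ are exact and preserve $\cI$. They therefore preserve the class of morphisms whose kernel and cokernel lie in $\cI$. Hence the product descends to a biexact product on $\cC_w/\cI$, for which the quotient functor is monoidal \cite[Ch.~III]{Ga}. An object becomes zero in the quotient exactly when it lies in $\cI$, so products of nonzero objects are nonzero. Finally, in the exact sequence \cite[\S5, Theorem 5]{Q}
\[
K_0(\cI)\longrightarrow K_0(\cC_w)\longrightarrow K_0(\cC_w/\cI)\longrightarrow0,
\]
the first map has image $I$ and the second is a ring homomorphism. This gives the required isomorphism. \qed

\medskip
As in \cite{VY}, the hypotheses on $\g$ and $\Bbbk$ in part (2) enter only through Theorem \ref{tKLR}. We do not address the question, raised at the end of \cite{VY}, of extending part (2) to non-symmetric $\g$.

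\end{document}
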